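\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\ISP}{\mathsf{ISP}}

\title{Natural dualities, nilpotence and partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, directly from the definition of a natural duality, of
Jackson's theorem that a finite semigroup is inherently nondualisable whenever
its variety contains a proper $3$-nilpotent semigroup. The projective plane of
the original argument is replaced by the one- and two-element subsets of
$\mathbb{N}$, and the analysis of congruences by one use of the pigeonhole
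principle. The same construction handles groups with a nonabelian Sylow
subgroup and nonorthodox completely simple semigroups. Jackson's general
projective plane criterion is also recovered, with its hypotheses unchanged.
\end{abstract}

\maketitle

\section{Introduction}

A natural duality represents each algebra in a quasivariety as an algebra of
continuous structure preserving maps, as Stone duality does for Boolean
algebras; see Clark and Davey \cite{CD}. A finite algebra is \emph{dualisable}
if its quasivariety has such a representation. Some algebras rule out a duality
for every finite algebra whose quasivariety contains them, and these are called
\emph{inherently nondualisable}.

Nilpotence is a recurring cause. Quackenbush and Szab\'o \cite{QS} proved that
a nonabelian Sylow subgroup prevents a finite group from being dualisable, and
Bentz and Mayr \cite{BM} extended this to supernilpotent Mal'cev algebras.
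Bentz, Davey, Pitkethly and Willard \cite[Theorem 2.5]{BDPW} gave a short
argument for a family of automatic algebras, one of which is a $3$-nilpotent
semigroup. Jackson \cite{J} found a general criterion, phrased in terms of an
infinite projective plane, and drew three main results from it. He obtained
inherent nondualisability for finite semigroups whose variety contains a proper
$3$-nilpotent semigroup, for finite groups with a nonabelian Sylow subgroup,
and for nonorthodox completely simple semigroups.

This article gives simpler proofs of the criterion (Theorem \ref{thm:plane})
and of all three results (Theorems \ref{thm:nil}, \ref{thm:group} and
\ref{thm:cs}). The proof of the criterion in \cite{J} starts from two large
blocks of a congruence, merges them by two successive geometric constructions
adapted to that congruence, and then invokes the Inherent Nondualisability
Lemma of Davey, Idziak, Lampe and McNulty \cite{DILM}. We instead fix one
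sequence of generators in advance, and ask only which values a homomorphism
repeats along it. The merging of blocks becomes the single line
\eqref{eq:chain} below. The incidences required for this are already present
among partitions of $\mathbb{N}$ (Theorem \ref{thm:part}), so the three
applications involve no geometry. Their algebra is shorter too. For nilpotent
semigroups an arbitrary idempotent replaces one constructed inside the minimum
ideal, and in the other two cases we finish by counting.

Several ingredients are borrowed. From \cite{J} we take the template ${\bf T}$,
the coding of sets by tuples, the interpretations of ${\bf T}$ in groups and in
completely simple semigroups, the word length argument ending Theorem
\ref{thm:nil}, and the idea of collecting generators in Theorem
\ref{thm:group}. The closest precedent for \eqref{eq:chain} is the proof of
\cite[Theorem 2.5]{BDPW}, where two pairs of identified generators link two
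elements through a symmetric third. The product over coordinates in Theorem
\ref{thm:group} is a parity condition of the kind used in \cite{BM}.

\section{Duality and a nondualisability lemma}

Let ${\bf B}$ be a finite algebra. An \emph{alter ego} $\mathbb{B}$ of
${\bf B}$ is the discrete space $B$, equipped with some finitary relations,
operations and partial operations, where each relation, and the graph of each
(partial) operation, is a subuniverse of a power of ${\bf B}$. For ${\bf A}$ in
the quasivariety $\ISP({\bf B})$, the set $D({\bf A})$ of homomorphisms
${\bf A}\to{\bf B}$ inherits the pointwise structure and the product topology
from $\mathbb{B}^A$. Each $w\in A$ gives a continuous structure preserving map
$h\mapsto h(w)$ from $D({\bf A})$ to $\mathbb{B}$, called \emph{evaluation} at
$w$. The algebra ${\bf B}$ is \emph{dualisable} if $\mathbb{B}$ can be chosen
so that, for every ${\bf A}\in\ISP({\bf B})$, all continuous structure
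preserving maps $D({\bf A})\to\mathbb{B}$ are evaluations.

An algebra ${\bf M}$ is \emph{inherently nondualisable} if no finite ${\bf B}$
with ${\bf M}\in\ISP({\bf B})$ is dualisable. To establish this for ${\bf M}$,
it is clearly enough to establish it for some member of $\ISP({\bf M})$.

We write $\mathbb{N}=\{1,2,\dots\}$. A sequence $z_1,z_2,\dots$ in $M^S$
\emph{converges} to $g\in M^S$ if, for each $s\in S$, we have $z_k(s)=g(s)$ for
all large $k$.

\begin{lemma}\label{lem:main}
Let ${\bf M}$ be an algebra with a binary term operation $\cdot$, and let
${\bf A}\leq{\bf M}^S$. Suppose that $A$ contains elements $x_i$, $z_i$ and
$z_{ij}=z_{ji}$, for $i\neq j$ in $\mathbb{N}$, such that
\begin{equation}
\text{for all distinct $i,j,k$, some $y\in A$ has }
x_k\cdot y=z_k\text{ and }x_i\cdot y=z_{ij}.\tag{$*$}\label{eq:star}
\end{equation}
If $z_1,z_2,\dots$ converges to an element $g\notin A$, then ${\bf M}$ is
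inherently nondualisable.
\end{lemma}

\begin{proof}
Let ${\bf B}$ be an $n$-element algebra with ${\bf M}\in\ISP({\bf B})$, so that
${\bf A}\in\ISP({\bf B})$, and let $h\in D({\bf A})$. Call $k$ \emph{common} if
the value $h(x_k)$ occurs at least four times in the sequence
$h(x_1),h(x_2),\dots$. All but at most $3n$ indices are common. Given distinct
common indices $k,\ell$, choose $i\notin\{k,\ell\}$ with $h(x_i)=h(x_k)$, and
then $j\notin\{i,k,\ell\}$ with $h(x_j)=h(x_\ell)$. By \eqref{eq:star},
\begin{equation}\label{eq:chain}
h(z_k)=h(z_{ij})=h(z_{ji})=h(z_\ell).
\end{equation}
So the terms $h(z_1),h(z_2),\dots$ share one value $\alpha(h)$, with at most
$3n$ exceptions.

What remains is the standard ghost element argument of \cite{DILM} (see also
\cite[10.5.5]{CD}), which we give in full. The map $\alpha\colon D({\bf A})\to
B$ is continuous, because $\alpha(h)$ is the majority value among
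$h(z_1),\dots,h(z_{6n+1})$. It preserves the structure of any alter ego,
because on each finite subset of $D({\bf A})$ it agrees with evaluation at
$z_k$ for large $k$. If ${\bf B}$ were dualisable, then $\alpha$ would be
evaluation at some $w\in A$. For each projection
$\pi_s\colon{\bf A}\to{\bf M}$ and each homomorphism
$\varphi\colon{\bf M}\to{\bf B}$, we would then have
\[
\varphi(w(s))=\alpha(\varphi\circ\pi_s)=\varphi(g(s)).
\]
The maps $\varphi$ separate the points of $M$, so $g=w\in A$, a contradiction.
\end{proof}

\section{Partition construction}

Following \cite{J}, we say that ${\bf M}$ \emph{interprets the template}
${\bf T}$ if it has a binary term operation $\cdot$ and elements
$\sa,\sbb,\scc,\sd,\se,\sff$, some of which may coincide, with
\[
\sa\cdot\scc=\se,\qquad \sa\cdot\sd=\sbb\cdot\scc=\sbb\cdot\sd=\sff.
\]
Let $P$ be a set of \emph{points}, and form $P_\infty$ by adjoining a new
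element $\infty$. For $U\subseteq P$, let $x[U],y[U],z[U]\in M^{P_\infty}$ take
the respective values $\sa,\scc,\se$ on $U\cup\{\infty\}$, and the respective
values $\sbb,\sd,\sff$ elsewhere. Then
\begin{equation}\label{eq:meet}
x[U]\cdot y[V]=z[U\cap V].
\end{equation}
Write $z_p:=z[\{p\}]$ for $p\in P$. The \emph{ghost element} is
$g:=z[\varnothing]$, which is $\se$ at $\infty$ and $\sff$ on $P$. Whenever
$p_1,p_2,\dots$ are distinct points, $z_{p_1},z_{p_2},\dots$ converges to $g$.

Now let $P$ consist of the one- and two-element subsets of $\mathbb{N}$. The
\emph{star} $L_i$ is the set of points containing $i$. For $i\neq j$, the
\emph{partition} $K_{ij}\subseteq P$ is the partition of $\mathbb{N}$ whose
only nonsingleton block is $\{i,j\}$. These sets have two evident properties.
\begin{itemize}
\item[(P1)] A star $L_k$ and a partition $K_{ij}$ share exactly one point, the
block containing $k$.
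\item[(P2)] Any two of these sets meet. Indeed, $L_i$ and $L_j$ share
$\{i,j\}$, and two of the partitions share all but finitely many singletons.
\end{itemize}
Let ${\bf A}$ be the subalgebra of ${\bf M}^{P_\infty}$ with \emph{generators}
\[
x_i:=x[L_i]\quad\text{and}\quad y_{ij}:=y[K_{ij}]
\qquad(i\neq j\text{ in }\mathbb{N}).
\]

\begin{theorem}\label{thm:part}
If ${\bf M}$ interprets ${\bf T}$ and $g\notin A$, then ${\bf M}$ is inherently
nondualisable.
\end{theorem}

\begin{proof}
For distinct $i,j,k$, Equation \eqref{eq:meet} gives
$x_k\cdot y_{ij}=z_{\{k\}}$ and $x_i\cdot y_{ij}=z_{\{i,j\}}$. Apply Lemma
\ref{lem:main} with $z_k:=z_{\{k\}}$ and $z_{ij}:=z_{\{i,j\}}$.
\end{proof}

Theorem \ref{thm:part} is all that the applications need. Before turning to
them, we show that Lemma \ref{lem:main} also yields the projective plane
criterion.

\begin{theorem}[{Jackson \cite[Theorem 3.1]{J}}]\label{thm:plane}
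Let ${\bf M}$ interpret ${\bf T}$, and take $P$ instead to be the point set of
an infinite projective plane. If $g$ lies outside the subalgebra of
${\bf M}^{P_\infty}$ generated by all $x[L]$ and $y[L]$ with $L$ a line, then
${\bf M}$ is inherently nondualisable.
\end{theorem}

\begin{proof}
A finite set $F$ of points is missed by infinitely many lines: a point outside
$F$ is on infinitely many lines, and at most $|F|$ of these meet $F$. So we can
successively choose distinct lines $H_0,H_1,H_2,\dots$ with no three
concurrent. Let $p_{ij}$ be the point where $H_i$ meets $H_j$, and for distinct
$i,j\geq1$ put
\[
x_i:=x[H_i],\qquad z_i:=z_{p_{0i}},\qquad z_{ij}:=z_{p_{ij}}.
\]
These lie in the subalgebra by \eqref{eq:meet}, and $z_1,z_2,\dots$ converges
to $g$. For distinct $i,j,k\geq1$ we have $p_{0k}\in H_k\setminus H_i$ and
$p_{ij}\in H_i\setminus H_k$. The line $L$ through these two points therefore
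meets $H_k$ only in $p_{0k}$ and $H_i$ only in $p_{ij}$. So $y[L]$ witnesses
\eqref{eq:star}, and Lemma \ref{lem:main} applies.
\end{proof}

From now on $P$, ${\bf A}$, $x_i$ and $y_{ij}$ refer to the partition
construction.

\section{Nilpotent semigroups}

A semigroup with zero is \emph{proper $3$-nilpotent} if all products of three
elements are zero but some product of two elements is not.

\begin{theorem}[{Jackson \cite[Theorem 5.1]{J}}]\label{thm:nil}
If the variety of a finite semigroup ${\bf S}$ contains a proper $3$-nilpotent
semigroup ${\bf N}$, then ${\bf S}$ is inherently nondualisable.
\end{theorem}

\begin{proof}
Let ${\bf M}$ be the subsemigroup of ${\bf S}^{S\times S}$ generated by the two
projections $\sa,\scc$. It is finite, and it is freely generated by $\sa,\scc$
in the variety of ${\bf S}$. It suffices to prove that ${\bf M}$ is inherently
nondualisable.

Every word in $\sa,\scc$ with value $\sa\scc$ has length two. Indeed, by
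freeness some homomorphism ${\bf M}\to{\bf N}$ sends $\sa\scc$ to a nonzero
element, which rules out lengths three or more. It rules out length one as
well, since $\sa\scc=\sa$ implies $\sa\scc=\sa\scc\scc$, and $\sa\scc=\scc$
implies $\sa\scc=\sa\sa\scc$.

Take any idempotent $v$ of the finite semigroup ${\bf M}$, and put
\[
\sbb:=\sa v,\qquad \sd:=v\scc,\qquad \se:=\sa\scc,\qquad \sff:=\sa v\scc.
\]
This interprets ${\bf T}$, and $\se\neq\sff$ by the previous paragraph.

Suppose that $g$ is a product of generators of ${\bf A}$. At $\infty$ this
product is a word in $\sa,\scc$ with value $\sa\scc$, so it has just two
factors. By (P2) the two corresponding sets share a point $p$, and each factor
has the same value at $p$ as at $\infty$. This gives $\sff=g(p)=g(\infty)=\se$,
a contradiction. Hence $g\notin A$, and Theorem \ref{thm:part} applies.
\end{proof}

\begin{remark}
The same proof gives \cite[Theorem 5.2]{J}, in which the binary operation of
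${\bf S}$ has a zero but need not be associative. Adjoin the constant zero
tuple to ${\bf M}$, use it for $\sbb$, $\sd$ and $\sff$, and read ``word'' as
``bracketed word''. Again $\se\neq\sff$, as otherwise
$\sa\scc=(\sa\scc)\scc$.
\end{remark}

\section{Nilpotent groups}

In a group of finite exponent, inversion is a positive power. The next proof
is therefore valid in both the group and the semigroup signature.

\begin{theorem}[{Quackenbush and Szab\'o \cite{QS}; see
\cite[Theorem 6.1]{J}}]\label{thm:group}
Every finite group with a nonabelian Sylow subgroup is inherently
nondualisable.
\end{theorem}

\begin{proof}
It suffices to treat the Sylow subgroup ${\bf M}$ itself. As ${\bf M}$ is
nilpotent and nonabelian, its second centre contains a noncentral element
$\sa$. Choose $\scc$ not commuting with $\sa$. Then $\se:=[\sa,\scc]$ is
central and $\se\neq1$. The commutator operation interprets ${\bf T}$, with
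$\sbb=\sd=\sff=1$.

Suppose that $g$ is a product of generators of ${\bf A}$. Choose
$t\equiv2\pmod{|M|}$ greater than every index appearing in this product. Let
$W$ be the group generated by the $y_{ij}$ with $i,j<t$ and the $z_p$ with
$\max p<t$. The $x_k$ commute with each other, and by (P1) each $[x_k,y_{ij}]$
with $i,j,k<t$ is one of these central elements $z_p$. Moving the $x_k$ to the
left, we obtain
\[
g=x_1^{m_1}\cdots x_{t-1}^{m_{t-1}}w\qquad\text{with }w\in W.
\]
For $k<t$, the coordinate $\{k,t\}$ of this equation reads $1=\sa^{m_k}$. So
each $x_k^{m_k}$ is trivial, and $g\in W$.

The members of $W$ take values in the abelian group $\langle\scc,\se\rangle$,
so those $u\in W$ satisfying
\begin{equation}\label{eq:balance}
u(\infty)=\prod_{p\in P,\ \max p\leq t}u(p)
\end{equation}
form a subgroup. Each generator $z_p$ of $W$ satisfies \eqref{eq:balance}. So
does each generator $y_{ij}$, because $K_{ij}$ divides $\{1,\dots,t\}$ into
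$t-1$ blocks and $\scc^{t-1}=\scc$. Hence $g$ satisfies \eqref{eq:balance},
which says that $\se=1$. This contradiction shows that $g\notin A$, and Theorem
\ref{thm:part} applies.
\end{proof}

\section{Completely simple semigroups}

We use the Rees Theorem in its normalised form \cite[Chapter 3]{H}. It says
that a completely simple semigroup is isomorphic to a semigroup on
$I\times G\times\Lambda$ with multiplication
\[
(\iota,\beta,\lambda)(\kappa,\delta,\mu)
=(\iota,\,\beta q_{\lambda\kappa}\delta,\,\mu).
\]
Here ${\bf G}$ is a group, each $q_{\lambda\kappa}$ lies in $G$, both $I$ and
$\Lambda$ contain an element $1$, and $q_{\lambda1}=q_{1\kappa}=1$ for all
$\lambda,\kappa$. If every $q_{\lambda\kappa}$ is $1$, then the semigroup is
the direct product of ${\bf G}$ with a rectangular band. In that case it is
\emph{orthodox}, meaning that its idempotents form a subsemigroup.

\begin{theorem}[{Jackson \cite[Theorem 7.1]{J}}]\label{thm:cs}
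A completely simple semigroup ${\bf M}$ is inherently nondualisable unless it
is isomorphic to the direct product of a group with a rectangular band. In
particular, every nonorthodox completely simple semigroup is inherently
nondualisable.
\end{theorem}

\begin{proof}
Choose $\lambda,\kappa$ with $\gamma:=q_{\lambda\kappa}\neq1$. Multiplication
interprets ${\bf T}$ with
\[
\sa:=(1,1,\lambda),\quad \scc:=(\kappa,1,1),\quad \se:=(1,\gamma,1),\quad
\sbb=\sd=\sff:=(1,1,1).
\]
The elements $\sa,\scc,\sff$ are distinct. A word in these three letters has
middle entry $\gamma^n$, where $n$ counts the places at which $\sa$ is
immediately followed by $\scc$.

Suppose that $g$ is a product of generators of ${\bf A}$, and let $n(s)$ be
this count for the word appearing at the coordinate $s\in P_\infty$. Only
adjacent factors of the form $x_ky_{ij}$ contribute. By (P1), each such pair
contributes once at $\infty$ and once at exactly one point of $P$. So
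$n(\infty)=\sum_{p\in P}n(p)$, a sum with finitely many nonzero terms. As
$g(p)=\sff$, we have $\gamma^{n(p)}=1$ for every $p\in P$, and therefore
$\gamma^{n(\infty)}=1$. But $g(\infty)=\se$ gives $\gamma^{n(\infty)}=\gamma$.
Hence $g\notin A$, and Theorem \ref{thm:part} applies.
\end{proof}

\end{document}
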